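# Logarithmic Spreading and Revivals of Lowest Landau Level Bosons at Arbitrary Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strip-shaped condensate in the lowest Landau level is unstable and spreads. Yang and Cooper predicted, from a semiclassical theory and simulations of three and four bosons, that at low density its time-averaged squared width grows as $(\ln t)^{3/2}$. We prove this law from the microscopic Hamiltonian, with errors uniform in the particle number, so that it holds in the thermodynamic limit. At line density $\nu$ we determine the instantaneous width for all times up to $e^{c/\nu^2}$, with an error of order $\nu^3\ln^2[(2+t)/\nu]$. For $1\ll\ln t\ll\nu^{-2}$ the growing part is $8\sqrt{\pi/3}\,\nu^2(\log_4t)^{3/2}$ on average and at most times. At the times $2\pi\cdot4^k$, however, almost all of the growth is undone, even in an arbitrarily large gas.

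## I. Introduction

Rapid rotation can confine a Bose gas to the lowest Landau level (LLL), where all motion is caused by interactions. Experiments have prepared a condensate in a single Landau-gauge orbital and watched the resulting strip break up [1]. At high density this instability is described by mean-field theory [1,2].

Yang and Cooper [3] studied the dilute regime. They explained their numerical results by repulsively bound clusters whose mutual interactions fall off as a Gaussian, and predicted that the time-averaged squared width grows as $(\ln t)^{3/2}$. Their argument is semiclassical, keeps interactions between two clusters only, and takes its matrix elements and weights partly from numerics. It leaves open the prefactor, the range of validity, and whether the law survives in a large gas.

In this work we answer these questions at low density. The few-body input is the known three-boson spectrum [4]. Expanding a quench in few-body contributions is also an established method [5]. The difficulty is to bound the remainder for exponentially long times, uniformly in the particle number.

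Our starting point is that LLL interactions conserve a dipole moment [6]. Dilute dipole-conserving chains of strictly finite range split into independent regions [7–9]. We use a continuum analogue of the "fully extended state" of Refs. [8,9], namely the smash sum of Refs. [10,11]. The LLL interaction has infinite range, so we must show that this splitting survives the tails of the interaction, for bosons that can crowd together without limit. Exponentially long stability was recently proved in a related setting, a Stark chain, but for a fixed number of well-separated fermions [12].

## II. System and Observables

We take the model of Ref. [3] on a cylinder of circumference $L$, infinite in the $x$-direction. The magnetic length, $\hbar$ and the Haldane pseudopotential $V_0$ are set to one. There are $N$ bosons, and we write $\nu=N/L$ and $\nu_j=(N-j)/L$.

We represent the Landau-gauge orbital of momentum $k$ by $e^{iky}/\sqrt L$. States are then functions of the guiding-centre coordinates $y=(y_1,\dots,y_N)$ on a ring. The contact interaction is

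$$
H=\sum_{i<j}P_{ij},\qquad (P_{ij}\psi)(y)=\sum_{r\equiv y_i-y_j\ (\mathrm{mod}\ L)}\ \int_{\mathbb R}dr'\,g(r)g(r')\,\psi(y'),\tag{1}
$$

where $g(r)=(2\pi)^{-1/4}e^{-r^2/4}$. The configuration $y'$ is obtained by moving $y_i$ by $(r'-r)/2$ and $y_j$ by the opposite amount. Between plane waves of equal total momentum and relative momenta $q,q'$, the matrix element of $P_{ij}$ is $2\sqrt{2\pi}\,e^{-q^2-q'^2}/L$, as in Ref. [3].

The strip condensate is the constant function, so $\psi=e^{-iHt}L^{-N/2}$. Its squared width is

$$
\langle x^2\rangle_t=\tfrac12+\|\partial_1\psi\|^2,\qquad \partial_1=\partial/\partial y_1 .\tag{2}
$$

Throughout, $C$ and the constants in $O(\cdot)$ are absolute. In particular they do not depend on $N$, $L$ or $t$.

## III. Overview of Results

For $m\ge0$ let

$$
a_m=4^{-m}\binom{2m}{m},\quad \alpha_m=(2m+1)a_m,\quad E_m=1+2\cdot4^{-m},\quad F_m=\frac{e^{-iE_mt}-1}{E_m},
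$$

and define

$$
B_2(t)=\sqrt{2\pi}\,(1-\cos t),\qquad 
B_3(t)=2\sqrt3\,\pi\sum_{m\ge0}\alpha_m\,\mathrm{Re}\big[(e^{iE_mt}-1)(F_m-F_{m+1})\big].\tag{3}
$$

**Theorem.** There is an absolute constant $c>0$ such that, for all $N\ge2$, $\nu\le c$ and $0\le t\le e^{c/\nu^2}$,

$$
\langle x^2\rangle_t=\tfrac12+\nu_1B_2(t)+\nu_1\nu_2B_3(t)+O\!\Big(\nu^3\ln^2\frac{2+t}{\nu}\Big).\tag{4}
$$

The same formula, with $\nu_1=\nu_2=\nu$, therefore holds for every limit point as $N\to\infty$ at fixed $\nu$.

The $B_2$ term is a bounded oscillation. Let $w(t)=\langle x^2\rangle_t-\frac12-\nu_1B_2(t)$ be the remaining, growing part. Take $4\le T\le e^{c/\nu^2}$, and put $M=\log_4T$ and $A=8\sqrt{\pi/3}$. Section VI derives three consequences of the theorem.

- **Spreading law.** The time average is
$$
\frac1T\int_0^Tw\,dt=A\,\nu_1\nu_2M^{3/2}+O\big(\nu^2M^{1/2}+\nu^3\ln^2(T/\nu)\big).\tag{5}
$$
For $N\ge3$ the relative error tends to zero whenever $T\to\infty$ and $\nu^2\ln T\to0$. Taking $\ln T$ to be a small multiple of $\nu^{-2}$, the formula follows the cloud until its squared width is of order $1/\nu$.

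- **Typical times.** The law also holds without averaging at most times, since
$$
\Big[\frac1T\int_0^T\big(w-A\nu_1\nu_2M^{3/2}\big)^2dt\Big]^{1/2}=O\big(\nu^2M+\nu^3\ln^2(T/\nu)\big).\tag{6}
$$

- **Revivals.** At $t_k=2\pi\cdot4^k\le e^{c/\nu^2}$, with $k\ge1$,
$$
\langle x^2\rangle_{t_k}=\tfrac12+O\big(\nu^2k^{1/2}+\nu^3\ln^2(t_k/\nu)\big).\tag{7}
$$
For $1\ll k\ll\nu^{-2}$, only a vanishing fraction of the typical growth $\nu^2k^{3/2}$ remains.

To prove the theorem, fix $t$ and set $\Theta=(2+t)/\nu$. Choose a length $R$ with $L/R$ an integer and

$$
400\ln\Theta\le R^2\le1600\ln\Theta,\qquad\text{and put}\quad \epsilon=e^{-R^2/5}\le\Theta^{-80},\quad \xi=\Theta^{-3}.
$$

If $c$ is small, such an $R$ exists, $R$ is as large as we need, and $\nu R$ is as small as we need. We use the difference quotient $\delta f(y)=[f(y+\xi e_1)-f(y)]/\xi$, where $e_i$ is the $i$th unit vector.

Section IV constructs a simpler evolution $\psi^0$ and evaluates $\|\delta\psi^0\|^2$. Section V shows that this equals $\|\delta\psi\|^2$ up to $O(\nu^3)$. Appendix D replaces $\delta$ by $\partial_1$ with the same error.

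## IV. Non-interacting Groups

We identify particles and subsets of the ring with their periodic extensions to the line. Intervals may then be longer than $L$.

### 1. Rods

Centre a closed rod of length $R$ on each particle. Whenever two rods meet, replace them by one rod with the same total length and centre of mass. Continue until the rods are disjoint, and call their union $\Omega(y)$. The particles sharing a final rod form a *group*. Groups are a bookkeeping device, distinct from the bound clusters of Ref. [3].

Appendix B proves the following facts.

**(R1)** The result does not depend on the order of merging. A merged rod contains its constituents, so adding particles can only enlarge $\Omega$.

**(R2)** An interval $K$ that is not contained in $\Omega(y)$ holds at most $2|K|/R$ particles.

**(R3)** For $n$ independent uniform points and $a+nR<L$, the set $\Omega$ avoids a given arc of length $a$ with probability $(1-a/L)^{n-1}[1-(a+nR)/L]$.

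### 2. Internal moves and leaks

Each term $(i,j,r,r')$ of Eq. (1) is a *move* $y\to y'$. It has amplitude $g(r)g(r')$, centre $z=y_j+r/2$ and size $\rho=\max(|r|,|r'|)$. Reversing a move preserves these quantities and the integration measure.

A set $\mathcal M$ of moves that is closed under reversal thus defines a bounded self-adjoint operator $H_{\mathcal M}$. Let $\Gamma_{\mathcal M}(y)$ be the total amplitude of its moves out of $y$. By Cauchy–Schwarz,

$$
|\langle\phi,H_{\mathcal M}\phi'\rangle|^2\le\langle\phi,\Gamma_{\mathcal M}\phi\rangle\,\langle\phi',\Gamma_{\mathcal M}\phi'\rangle.\tag{8}
$$

Call a move *internal* in either of two cases:

- $\rho\le R$;
- $[z-\rho/2,z+\rho/2]$ lies inside a rod formed by the other $N-2$ particles.

All other moves are *leaks*.

An internal move preserves all rods and groups. By (R1) we may start by merging the two particles with each other in the first case, and with the surrounding rod in the second. The outcome depends on their positions only through $z$. Moreover, an internal move involves a single group, and whether it is internal depends only on that group.

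Let $H_0$ consist of the internal moves, and write $f^0=e^{-iH_0t}1$ and $\psi^0=L^{-N/2}f^0$. For any set $S$ of particles, it follows that

$$
f^0(y)=f^0(y_S)\,f^0(y_{S^c})\qquad\text{if }\ \Omega(y_S)\cap\Omega(y_{S^c})=\emptyset.\tag{9}
$$

### 3. The width of the decoupled gas

Add a fictitious particle at $y_1+\xi$. Let $S\ni1$ be the set of real particles that share its rod, and let $n=|S|$. This rod has length $(n+1)R$. It contains the rods of both $y_S$ and $y_S+\xi e_1$, and it avoids $\Omega(y_{S^c})$. Hence $\delta f^0(y)=\delta f^0(y_S)\,f^0(y_{S^c})$.

The condition that $\Omega(y_{S^c})$ avoid a given arc is conserved by $H_0$. The integral of $|f^0(y_{S^c})|^2$ under this condition therefore keeps its initial value, which is given by (R3). We obtain the exact identity

$$
\|\delta\psi^0\|^2=\sum_{n=2}^N\binom{N-1}{n-1}\frac{\pi_nI_n}{L^{n-1}},\qquad 
\pi_n=\Big(1-\frac{(n+1)R}{L}\Big)^{N-n-1}\Big(1-\frac{(N+1)R}{L}\Big).\tag{10}
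$$

Here $I_n=\int_{A_n}|\delta f^0|^2\,dy_2\cdots dy_n$ refers to $n$ particles on the line. The domain $A_n$ consists of the configurations that form a single rod together with the fictitious particle. There is no $n=1$ term, because a lone particle has $f^0=1$.

Appendices A and C show that

$$
I_2=B_2+O(\nu^2),\qquad I_3=2B_3+8RB_2+O(\nu R^2),\tag{11}
$$

$$
I_n\le Cn^CR\,(4nR)^{n-1}\qquad(n\ge2).\tag{12}
$$

By Eq. (12), the terms $n\ge4$ in Eq. (10) sum to $O(\nu^3R^4)$, and $I_3=O(R^3)$. Also $\pi_2=1-4\nu_2R+O(\nu^2R^2)$ and $\pi_3=1-O(\nu R)$. The two terms proportional to $RB_2$ cancel, leaving

$$
\|\delta\psi^0\|^2=\nu_1B_2+\nu_1\nu_2B_3+O(\nu^3R^4).\tag{13}
$$

## V. Interacting Groups

Leaks occur all along the strip, so $\psi$ need not be close to $\psi^0$ in norm when $N$ is large. We compare the two locally.

### 1. The rate of leaks

Cut the ring into cells of length $R$, with $0$ a cell boundary. A leak is of *class* $k\ge1$ if $kR<\rho\le(k+1)R$. We claim that, for every configuration,

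$$
\text{the class-}k\text{ leaks centred in a given cell have total amplitude at most }\epsilon^k.\tag{14}
$$

These leaks start from two particles in the interval $K$ obtained by widening the cell by $(k+1)R/2$ on each side. If one such leak exists, $K$ is not covered by the rods of the other $N-2$ particles. By (R2), $K$ then holds at most $Ck$ particles. The total amplitude is at most $Ck^3Re^{-k^2R^2/4}\le\epsilon^k$, as claimed. In other words, moves in a crowded region are internal.

For a move $y\to y'$, let $\Omega^+$ be the rod set of the $N+2$ points consisting of $y$ and the two new positions. It contains $\Omega(y)$ and $\Omega(y')$, and exceeds each by a length $2R$ per period. We say that the move *reaches* a set $I$ if $I$ meets a rod of $\Omega^+$ holding one of the four old or new positions of the pair. This property is symmetric under reversal. A move that does not reach $I$ leaves untouched the rods that meet $I$, and their particles.

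Let $I$ be a closed interval of $m_I\ge1$ consecutive cells, and put $q_I=|\Omega\cap I|/R$. A move changes $q_I$ by at most $2$, and only if it is a leak reaching $I$. Call a one-sided extension $I'$ of $I$ by $d\ge1$ cells *nearly full* if $q_{I'}\ge q_I+d-2$. Let $b_I(y)$ be the number of nearly full extensions.

Suppose a leak reaches $I$. The whole cells between $I$ and one of the four positions then lie in a single rod of $\Omega^+$. Every extension of $I$ into these cells is nearly full, so there are at most $b_I$ such cells. A class-$k$ leak reaching $I$ is therefore centred within $b_I+k+2$ cells of $I$. Summing Eq. (14), the total amplitude $\Gamma_I$ of the leaks reaching $I$ obeys

$$
\Gamma_I\le C\epsilon\,(m_I+b_I).\tag{15}
$$

### 2. Absence of crowding

Long, nearly full intervals could carry the effect of a leak over a large distance. We show that they remain rare. Define

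$$
\Phi_\theta=\sum_{I\ni0}e^{q_I-\theta m_I},\qquad \Phi=\Phi_{1/2},\qquad \tfrac14\le\theta\le\tfrac12 .
$$

For fixed $N$ the sum converges uniformly, since $q_I\le N+\nu Rm_I$. We claim that, when the condensate evolves under *any* $H_{\mathcal M}$,

$$
\langle\Phi\rangle_s\le C\qquad(0\le s\le t).\tag{16}
$$

Initially the particles are independent and uniform. The number $Z$ in an interval of length $\ell$ then obeys $\langle e^{2Z}\rangle\le e^{7\nu\ell}$. If the rods meeting $I$ hold $j$ particles in total, then $q_I\le j$, and these particles lie within $jR$ of $I$. Hence

$$
\langle e^{q_I}\rangle_0\le\sum_{j\ge0}e^{j}\,e^{-2j+7\nu R(m_I+2j)}\le2e^{m_I/8}
$$

for $\nu R\le1/56$. This gives $\langle\Phi_{1/4}\rangle_0\le C$.

Next write out the commutator $[H_{\mathcal M},e^{q_I}]$. Using $2|\psi(y)\psi(y')|\le|\psi(y)|^2+|\psi(y')|^2$ and reversal symmetry,

$$
\Big|\frac{d}{ds}\langle e^{q_I}\rangle\Big|\le e^2\langle\Gamma_Ie^{q_I}\rangle\le C\epsilon\,\big\langle(m_I+b_I)e^{q_I}\big\rangle .
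$$

If $I'$ is a nearly full extension of $I$ by $d$ cells, the term of $I$ in $\Phi_\theta$ is at most $e^{2-d/2}$ times the term of $I'$. Each $I'$ arises from at most two intervals $I$ for each $d$. Therefore $\sum_Ib_Ie^{q_I-\theta m_I}\le C\Phi_\theta$.

We now let $\theta$ depend on time, in the spirit of the moving weights used for bosonic propagation bounds [13]. Then

$$
\frac{d}{ds}\langle\Phi_{\theta(s)}\rangle\le(C\epsilon-\dot\theta)\sum_{I\ni0}m_I\big\langle e^{q_I-\theta m_I}\big\rangle .
$$

The choice $\theta=\frac14+C\epsilon s$ makes the right side vanish, and keeps $\theta\le\frac12$ for $s\le t$. This proves Eq. (16).

We will use it through the following observation. If an interval of length $jR$ containing $0$, with $j\geq1$ an integer, is covered by $\Omega$ apart from a length $R$, then

$$
\Phi\ge e^{j/2-2}.\tag{17}
$$

This follows by rounding the interval outwards to whole cells. In particular, let $n_0$ be the size of the group whose rod covers $0$, with $n_0=0$ if there is none. Every fixed power of $n_0$ is at most a constant times $\Phi$. Note that $n_0$ counts all particles in $[-R/2,R/2]$.

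### 3. Decoupling

Let $D=\lceil R^2\rceil$ and $J=[-DR,DR]$. Remove from $H$ the leaks that reach $J$, and call the resulting evolution of the condensate $\psi'$.

A nearly full extension of $J$ by more than $2D$ cells contributes at least $e^{-2}$ to $\Phi$. Hence $b_J\le4D+e^2\Phi$. Equations (15) and (16) give $\langle\Gamma_J\rangle\le C\epsilon D$ in both $\psi$ and $\psi'$ at all times up to $t$. Differentiating $\langle\psi',\psi\rangle$ and using Eq. (8),

$$
\|\psi-\psi'\|^2\le C\epsilon Dt.\tag{18}
$$

Consider the local quadratic form

$$
\mathcal E(\phi)=\sum_i\int_{-R/2\le y_i\le0}|\phi(y+\xi e_i)-\phi(y)|^2\,dy\ \le\ 4\langle\phi,n_0\phi\rangle .
$$

For $\phi=\psi-\psi'$ it is at most $4\|\phi\|\,\|n_0\phi\|\le C\|\phi\|$. Since $\sqrt{\mathcal E}$ is a seminorm and is bounded on $\psi$ and $\psi'$,

$$
|\mathcal E(\psi)-\mathcal E(\psi')|\le C(\epsilon Dt)^{1/4}.\tag{19}
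$$

It remains to compare $\psi'$ with $\psi^0$. Let $S$ now be the set of particles whose final rods meet $J$, and let $\hat J=J\cup\Omega(y_S)$. Both evolutions conserve $S$ and $\hat J$. In both, the particles of $S$ make internal moves only.

A move of two particles outside $S$ reaches $J$ exactly when the rods built from $y_{S^c}$ and the two new positions meet $\hat J$. The outside dynamics therefore depends on $y_S$ only through $\hat J$. Consequently both wavefunctions have the form

$$
L^{-N/2}f^0(y_S)\,G_{\hat J}(y_{S^c}).\tag{20}
$$

The factor $G_{\hat J}$ differs between the two cases. In each case it is a unitary evolution of the constant $1$ on the set $\{\Omega(y_{S^c})\cap\hat J=\emptyset\}$, so its norm is the same.

Call a point $(i,y)$ in the integral defining $\mathcal E$ *good* if, after a fictitious particle is added at $y_i+\xi$, the rod containing $y_i$ lies within $J$. Given $S$, this condition depends only on $y_S$. At a good point, $y$ and $y+\xi e_i$ have the same $S$ and $\hat J$. By Eq. (20), the good points contribute equally to $\mathcal E(\psi')$ and $\mathcal E(\psi^0)$.

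At any other point, that rod contains $0$ and has length at least $DR$. Equation (17) gives $\Phi\ge e^{D/2-2}$ at both $y$ and $y+\xi e_i$. In either state these points contribute at most $Ce^{-D/4}\langle n_0\Phi^{1/2}\rangle\le Ce^{-D/4}$.

Finally, $\psi$ and $\psi^0$ are symmetric and translation invariant. For such states $\mathcal E(\phi)=\frac12\nu R\xi^2\|\delta\phi\|^2$. Hence

$$
\big|\,\|\delta\psi\|^2-\|\delta\psi^0\|^2\big|\le\frac{C}{\nu R\xi^2}\big[(\epsilon Dt)^{1/4}+e^{-D/4}\big]\le C\nu^3.\tag{21}
$$

Equations (2), (13) and (21), together with Appendix D, prove the theorem. ∎

## VI. Long-time Dynamics and Revivals

Let $\omega_m=E_m-E_{m+1}=\frac32\,4^{-m}$. Replacing the denominators in $F_m$ and $F_{m+1}$ by $1$ changes the $m$th bracket in Eq. (3) by $O(4^{-m})$, uniformly in $t$. Its real part then becomes $1-\cos\omega_mt+\cos E_{m+1}t-\cos E_mt$. Summing by parts, with $\alpha_m-\alpha_{m-1}=a_m$ and $\alpha_{-1}=0$,

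$$
B_3(t)=2\sqrt3\,\pi\sum_{m\ge0}\big[\alpha_m(1-\cos\omega_mt)+a_m(\cos t-\cos E_mt)\big]+O(1).\tag{22}
$$

Stirling's formula gives $a_m=O(m^{-1/2})$ and $\alpha_m=2\sqrt{m/\pi}+O(m^{-1/2})$. For $t\le T$, the $a_m$ terms sum to $O(M^{1/2})$, and so do the $\alpha_m$ terms with $m>M$. Since $\sum_{m\le M}\alpha_m=\frac{4}{3\sqrt\pi}M^{3/2}+O(M^{1/2})$,

$$
B_3(t)=AM^{3/2}-2\sqrt3\,\pi\sum_{m\le M}\alpha_m\cos\omega_mt+O(M^{1/2}),\qquad 0\le t\le T.\tag{23}
$$

The average of $\cos\omega_mt$ over $[0,T]$ is $O(4^{m-M})$, which gives Eq. (5).

For $m<m'$, the average of $\cos\omega_mt\cos\omega_{m'}t$ is also $O(4^{m-M})$. The mean square of the sum in Eq. (23) is therefore $O(M^2)$, which gives Eq. (6).

At $t=t_k$ we have $B_2=0$ and $\cos\omega_mt_k=1$ for every $m<k$. Taking $T=t_k$ in Eq. (23), the first two terms cancel up to $O(k^{1/2})$. This gives Eq. (7).

The constant $A$ has a simple interpretation in the cluster picture of Ref. [3]. There are $\sqrt{2\pi}\,\nu$ bound pairs per particle. A pair and a single boson a distance $d$ apart have relative angular momentum $d^2/3$. They dephase once $d^2<6M$, and then add $d^2/3$ to $\sum_ix_i^2$. The resulting width is

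$$
\sqrt{2\pi}\,\nu^2\int_{-\sqrt{6M}}^{\sqrt{6M}}\frac{d^2}{3}\,\mathrm dd=A\nu^2M^{3/2},
$$

in agreement with Eq. (5). The revivals occur because the frequencies $\omega_m$ are commensurate, so the dephasing is not permanent.

## VII. Experimental Signatures

Equation (4) has no adjustable parameter and concerns the width alone, which density images provide. The revival times $2\pi\cdot4^k\hbar/V_0$ do not depend on the density. Their spacing in $\ln t$ is $\ln4\approx1.39$, matching the period of about $1.4$ that Ref. [3] found in the averaged three-body width.

With the value $V_0/\hbar\approx1.1\ \mathrm{s}^{-1}$ estimated there, $t_1$ is about $23$ s. Much stronger interactions would be needed to see several revivals.

## VIII. Discussions and Conclusions

We have proved the $(\ln t)^{3/2}$ law for a dilute strip with any number $N\ge3$ of bosons, and found its coefficient. Up to times $e^{c/\nu^2}$, the width is given by two- and three-body dynamics with a controlled error. The three-body term also produces revivals of the width that persist in the thermodynamic limit. This gives a precise form to the analogy with many-body scars suggested in Ref. [3].

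We have not computed the constants $c$ and $C$, so the theorem does not certify the particular densities simulated in Ref. [3]. It also makes no claim for $\ln t\gg\nu^{-2}$. There the range $R\sim\sqrt{\ln t}$ exceeds the interparticle spacing, and the rods cover the ring. The growth law in that regime remains open.

## Appendix A: Exact two- and three-body solutions

Let $f_n=e^{-iHt}1$ for $n$ particles on the line, and write $y_{ij}=y_i-y_j$. For two particles $H$ is a projector, so

$$
f_2=1+\sqrt2\,(e^{-it}-1)\,e^{-y_{12}^2/4},\qquad \int|\partial_1f_2|^2dy_2=B_2 .
$$

**Three particles.** For $(i,j,k)$ cyclic, let $u_i=y_{jk}/\sqrt2$ and $v_i=(2y_i-y_j-y_k)/\sqrt6$. Each $(u_i,v_i)$ is an orthonormal coordinate system on the relative plane, and $dy_2\,dy_3=\sqrt3\,du\,dv$.

Let $\phi_l$ be the Hermite functions and $\hat n$ the oscillator number operator. Define $W_i\eta=\phi_0(u_i)\eta(v_i)$ and $W=W_1+W_2+W_3$. Then $P_{jk}=W_iW_i^*$. The $v_i$ axes meet at $120^\circ$, so $W_i^*W_j=(-\frac12)^{\hat n}$ for $i\ne j$. Hence

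$$
HW=WE,\qquad W^*W=3E,\qquad E=1+2(-\tfrac12)^{\hat n},
$$

which reproduces the spectrum of Ref. [4].

Put $b=\int\phi_0=(2\sqrt\pi)^{1/2}$. The constant function of $v$ is $b\sum_m\sqrt{a_m}\,\phi_{2m}$, and $H1=bW1$. Since $i\dot F_m=1+E_mF_m$, the solution is

$$
f_3=1+W\eta,\qquad \eta=b^2\sum_m\sqrt{a_m}\,F_m\,\phi_{2m}.
$$

Write $\eta=bF_\infty+h$, with $F_\infty=e^{-it}-1$. Then

$$
f_3=1+\sum_{i<j}[f_2(y_{ij})-1]+Wh.
$$

The Hermite coefficients of $h$ are at most $C(2+t)2^{-l}$. Mehler's formula gives $\sum_l2^{-l}\phi_l(v)^2=Ce^{-v^2/3}$. By Cauchy–Schwarz, $h$, $h'$ and $h''$ are bounded by $C(2+t)e^{-v^2/6}$. Thus $Wh$ and its first two derivatives are bounded by $C(2+t)e^{-\max y_{ij}^2/14}$.

**The connected integral.** We claim that

$$
\int\big(|\partial_1f_3|^2-|\partial_1f_2(y_{12})|^2-|\partial_1f_2(y_{13})|^2\big)\,dy_2\,dy_3=2B_3.\tag{A1}
$$

The integrand is bounded by $C(2+t)^2e^{-\max(y_{12}^2,y_{13}^2)/14}$. By permutation symmetry, the left side equals

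$$
\frac1{\sqrt3}\int\Big(|\nabla W\eta|^2-\sum_i|\nabla W_i\,bF_\infty|^2\Big)du\,dv .
$$

To evaluate this, multiply the coefficient of $\phi_{2m}$ by $s^m$, with $s<1$, in both $\eta$ and the constant. The constant $1$ becomes $\sqrt{2/(1+s)}\,\exp[-\frac{1-s}{1+s}\frac{v^2}2]$. Each term that survives the subtraction contains either a factor from $h$ or Gaussians in two different $u_i$. Dominated convergence therefore recovers the integral as $s\uparrow1$.

In terms of ladder operators,

$$
-\nabla^2=\hat n_u+\hat n_v+1-\tfrac12(\Lambda+\Lambda^\dagger),\qquad \Lambda=\hat a_u^2+\hat a_v^2 .
$$

The operators $\hat n_u+\hat n_v$ and $\Lambda$ are rotation invariant, so $(\hat n_u+\hat n_v)W_i=W_i\hat n$ and $\Lambda W_i=W_i\hat a^2$. For a function $\sum_m\eta_m\phi_{2m}$, this gives

$$
\Big\|\nabla W\sum_m\eta_m\phi_{2m}\Big\|^2=3\sum_mE_m\Big[(2m+1)|\eta_m|^2-\sqrt{(2m+1)(2m+2)}\,\mathrm{Re}\,\bar\eta_m\eta_{m+1}\Big].
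$$

The same holds for a single $W_i$ with $3E_m$ replaced by $1$. Using $(2m+2)a_{m+1}=\alpha_m$, the regularised integral over $du\,dv$ is

$$
12\pi\sum_m\alpha_ms^{2m}\big[E_m\,\mathrm{Re}\,\bar F_m(F_m-sF_{m+1})-(1-s)|F_\infty|^2\big].
$$

At fixed $t$ the bracket is $O(4^{-m})$ uniformly in $s$. Letting $s\uparrow1$ proves Eq. (A1).

**Proof of Eq. (11).** Let $U_n$ be the set of configurations whose rods fit in an interval of length $(n+1)R$. It is invariant under internal moves, and it contains both $A_n$ and $A_n+\xi e_1$.

Every leak has $\rho>R$. For $n$ particles on the line, the total leak amplitude out of any configuration is therefore at most $n^2\epsilon$. For $n\le3$ we have $|f_n|\le C(2+t)$, so Duhamel's formula in $L^2(U_n)$ gives

$$
\|f_n-f^0\|_{L^2(U_n)}\le C\epsilon(2+t)^2R .
$$

This remains negligible after division by $\xi$. Replacing $\delta$ by $\partial_1$ then changes $I_2$ by $O(\xi)$ and $I_3$ by $O(\xi(2+t)^2R^2)$.

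The set $A_n$ contains all configurations with every $|y_{1j}|\le R$. Outside this region the integrals defining $B_2$ and Eq. (A1) have tails of size $O(\Theta^{-20})$. This gives the formula for $I_2$ and the term $2B_3$ in $I_3$.

Finally, for $|y_{12}|\le R$, particles 1 and 2 and the fictitious particle form a rod of length $3R$. The values of $y_3$ allowed in $A_3$ then fill an interval of length $4R$. Up to a Gaussian tail, each subtracted term in Eq. (A1) thus integrates over $A_3$ to $4RB_2$. This proves Eq. (11).

## Appendix B: Merger of rods

**(R1).** We follow the obstacle-problem description of the smash sum [11]. Suppose rods $K_1,K_2$ merge into $K$. The centre of $K$ is within $|K_2|/2$ of the centre of $K_1$, and likewise with the labels exchanged. So $K$ contains both.

The function $1_K-1_{K_1}-1_{K_2}$ has zero integral and zero first moment, and is negative only on one interval. It is therefore the second derivative of a nonnegative function supported in $K$.

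Add these functions, over all mergers, to $\sum_i\frac12(R/2-|x-y_i|)_+^2$. For any order of merging we obtain a function $u\ge0$ that vanishes off $\Omega$ and satisfies

$$
u''=1_\Omega-R\sum_i\delta_{y_i}.
$$

For two orders of merging,

$$
\int(u'-\tilde u')^2=-\int(u-\tilde u)(1_\Omega-1_{\tilde\Omega})\le0 .
$$

Hence $\Omega=\tilde\Omega$. Each particle lies in its own rod, so the groups agree too.

**(R2).** If $|K|>L/2$, the number of particles in $K$ is at most $3N|K|/L\le2|K|/R$. Otherwise, merge only the particles in $K$. Their rods are disjoint, have centres in $K$, and miss some point of $K$. The half of each rod that faces this point lies in $K$. Their total length is therefore at most $2|K|$.

**(R3).** All points must avoid the arc, which has probability $(1-a/L)^n$. Remove the arc and glue the ends to form a ring of length $L-a$. Rods only grow, so the event occurs exactly when the gluing point is uncovered on the new ring. By rotation invariance this has probability $1-nR/(L-a)$. Related ballot-type counting appears in Ref. [8].

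## Appendix C: Weights of large groups

We prove Eq. (12). The idea is that all but a fraction of order $1/R$ of a large group is in a zero-energy state, which does not spread.

We work with translation-invariant functions of $n$ particles on the line, with measure $dy_2\cdots dy_n$. Let

$$
\chi=\prod_{j\ge2}\chi_0\big(y_{1j}/nR\big),
$$

where $0\le\chi_0\le1$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. The support of $\chi$ has volume at most $V=(4nR)^{n-1}$.

Since $\chi=1$ on the invariant set $U_n$, we have $f^0=e^{-iH_0t}\chi$ there. Equation (8) gives $\|H-H_0\|\le n^2\epsilon$. Hence

$$
\sqrt{I_n}\le\|\partial_1e^{-iHt}\chi\|+2n^2\epsilon t\,\xi^{-1}\sqrt V.\tag{C1}
$$

**A zero mode close to $\chi$.** We use a factor of the type found in Laughlin states on a cylinder [14]. Define the commuting operators

$$
T_{ij}=\exp\big[(y_i-\partial_i-y_j+\partial_j)/n\big],\qquad 
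T_{ij}f(y)=e^{-1/n^2+y_{ij}/n}f\big(y-(e_i-e_j)/n\big).
$$

A shift of the integration variable in Eq. (1) shows that $P_{ij}T_{ij}=P_{ij}$. Therefore $Z=\prod_{i<j}(1-T_{ij})$ satisfies $HZ=0$.

Let $0\le\vartheta\le1$ be a smooth step, equal to $0$ below $1$ and to $1$ above $2$. For the ordering $y_1<\dots<y_n$, set

$$
\chi_{\rm id}=\chi\prod_{k<n}\vartheta\big((y_{k+1}-y_k)/2n^2\big).
$$

Define $\chi_\tau$ and $Z_\tau$ in the same way for every ordering $\tau$. Then $\zeta=\sum_\tau Z_\tau\chi_\tau$ obeys $H\zeta=0$.

Let $d(y)=\min_{i<j}|y_{ij}|$ and $\gamma(y)=e^{-(d(y)-2)/n}$. On the support of $\chi_{\rm id}$ we have $d\ge2n^2$, so $\gamma\le n^{-2}$.

A product of $k$ distinct factors $T_{ij}$ shifts each coordinate by less than $1$. It multiplies the value of $\chi_{\rm id}$ at $y$ by at most $\gamma(y)^k$, and the multiplier has logarithmic gradient at most $n$. Expanding $Z$, and using $\sum_{k\ge1}\binom{n(n-1)/2}{k}n^{-2(k-1)}\le n^2$,

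$$
\|(Z-1)\chi_{\rm id}\|_{H^1}\le Cn^3\big\|\gamma\,(|\chi_{\rm id}|+|\nabla\chi_{\rm id}|)\big\| .
$$

The shifts preserve the ordering, so different $\tau$ give disjoint supports. We also have $\int_{\operatorname{supp}\chi}\gamma^2\le Cn^2V/R$. Finally, $\chi-\sum_\tau\chi_\tau$ and its gradient are bounded by $C$, and vanish unless $d\le4n^2$. That set has volume at most $Cn^3V/R$ within the support of $\chi$. Altogether,

$$
\|\chi-\zeta\|_{H^1}^2\le Cn^CV/R,
$$

and $\chi-\zeta$ is supported where all $|y_{1j}|\le3nR$.

**Conservation of angular momentum.** Let $\bar y$ be the mean position. The operator $Q=\sum_j[-\partial_j^2+(y_j-\bar y)^2]$ commutes with $H$, because $P_{ij}$ projects onto the ground state of one of its oscillator modes. At all times, therefore,

$$
\|\partial_1e^{-iHt}(\chi-\zeta)\|^2\le\langle\chi-\zeta,\,Q(\chi-\zeta)\rangle\le Cn^CRV .
$$

The zero mode is stationary, and $\|\partial_1\zeta\|^2\le Cn^CV$. Inserting both bounds in Eq. (C1) proves Eq. (12).

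## Appendix D: Removing the difference quotient

Let $p_j=-i\partial_j$. For fixed $N$, $H$ is bounded on every Sobolev space, so $\psi$ is smooth. By Fourier transform,

$$
0\le\|\partial_1\psi\|^2-\|\delta\psi\|^2\le\xi^2\|p_1^2\psi\|^2/12 .\tag{D1}
$$

For the pair $(1,j)$, write $p_r=(p_1-p_j)/2$. The operator $p_1-p_r$ commutes with $P_{1j}$. By Bose symmetry, $[P_{1j},p_1^4]$ has the same expectation value as

$$
\tfrac12[P_{1j},p_1^4+p_j^4]=6(p_1-p_r)^2[P_{1j},p_r^2]+[P_{1j},p_r^4]=\sum_{a=0}^2p_1^a\,Y_j^{(a)}.
$$

Each $Y_j^{(a)}$ has the form of $P_{1j}$ in Eq. (1), with the amplitude multiplied by a fixed polynomial in $r,r'$. Its amplitude is thus bounded by $Ce^{-(r^2+r'^2)/5}$.

Let $\sigma(y)=\sum_{j\ne1}\sum_{r\equiv y_{1j}}e^{-|r|}$. The total of these amplitudes out of $y$ is at most $C\sigma(y)$. A move of size $\rho$ changes $\sigma$ by a factor of at most $e^{2\rho}$. Cauchy–Schwarz and reversal symmetry then give

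$$
\Big\|\sum_jY_j^{(a)}\psi\Big\|^2\le C\langle\sigma^2\rangle .
$$

Let $N_\Delta$ be the number of particles in the cell $\Delta$. Bose symmetry and Hölder's inequality give $N\langle\sigma^2\rangle\le C\sum_\Delta\langle N_\Delta^3\rangle$. By translation invariance, $\langle N_\Delta^3\rangle\le\langle n_0^3\rangle\le C$ at all times up to $t$. Hence $\langle\sigma^2\rangle\le C/\nu$, and

$$
\frac{d}{ds}\|p_1^2\psi\|^2\le C\nu^{-1/2}\big(1+\|p_1^2\psi\|\big).
$$

Since $p_1^2\psi$ vanishes initially, $\|p_1^2\psi\|^2\le C(1+t)^2/\nu$. The right side of Eq. (D1) is therefore $O(\nu^3)$.
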